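\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\cC{\mathcal C}
\newcommand\cK{\mathcal K}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\newcommand\jb[1]{\langle #1\rangle}

\title[Transference of $\ell^p$--$\ell^q$ estimates]{The transference of $\ell^p$--$\ell^q$ estimates for Schr\"odinger operators of arbitrary order on the lattice $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

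\begin{document}

\begin{abstract}
Let $H=H_0+V$ with $H_0=(-\Delta)^m$ on $\Z^d$, $d>2m$, and let $V$ be a real decaying potential of arbitrary size. Suppose that $H$ has no embedded eigenvalues and that the two edges of its continuous spectrum are regular. We prove that for all $1<p\le2\le q<\infty$,
$$\|f(H_0)\|_{\ell^p\to\ell^q}\le\|f(H)P_{ac}(H)\|_{\ell^p\to\ell^q}\le C\|f(H_0)\|_{\ell^p\to\ell^q}$$
for every bounded Borel function $f$, with $C$ independent of $f$. The upper bound is normally deduced from the $\ell^p$-boundedness of wave operators, which on the lattice has been proved only for $d=1$. Our proof uses instead an angular decomposition of the level sets of the symbol and a paraproduct in the energy variable.

As applications, the Schr\"odinger, wave, Klein--Gordon and beam propagators, the resolvent and the spectral projections of $H$ have the same $\ell^p$--$\ell^q$ norms as their free counterparts, up to a constant.
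\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
The Laplacian on $\Z^d$ is $(\Delta\phi)(x)=\sum_{|y-x|=1}(\phi(y)-\phi(x))$. For an integer $m\ge1$ we study
$$H=H_0+V,\qquad H_0=(-\Delta)^m,\qquad |V(x)|\lesssim\jb x^{-\beta},$$
where $V$ is real and $\jb x=(1+|x|^2)^{1/2}$. The spectrum of $H_0$ is $[0,E_*]$ with $E_*=(4d)^m$. We write $P_{ac}$ for the projection onto the absolutely continuous subspace of $H$, and $\|\cdot\|_{p\to q}$ for the operator norm from $\ell^p$ to $\ell^q$.

The wave operators satisfy $f(H)P_{ac}=W_\pm f(H_0)W_\pm^*$. If they are bounded on Lebesgue spaces, then
\begin{equation}\label{transfer}
\|f(H)P_{ac}\|_{p\to q}\le C\|f(H_0)\|_{p\to q}\qquad\text{for all } f.
\end{equation}
This inequality is the main reason for studying such bounds. In the range $p\le2\le q$ it transfers all dispersive, resolvent and restriction estimates from $H_0$ to $H$ at once.

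On $\R^d$ this approach goes back to Yajima \cite{Ya}; see Erdo\u gan and Green \cite{EG} for $d>2m$, $m\ge2$. On $\Z$ it was carried out by Cuccagna \cite{Cu} for $m=1$. Huang and Yao \cite{HY} treated $m=2$ and applied their result to the discrete beam equation.

On $\Z^d$ with $d\ge2$, the available results concern particular functions $f$. Weighted $\ell^2$ decay was obtained in \cite{KKV,Ko}, uniform resolvent bounds in \cite{TT}, and threshold expansions on $\Z^3$ in \cite{CHY}. Very recently, Muminov and Ruziboev \cite{MR} proved $\|e^{-itH}\|_{1\to\infty}\lesssim\jb t^{-d/3}$ for $m=1$, $d\ge3$ and small $V$. Dispersive estimates for finitely supported potentials on $\Z^2$ appear in \cite{2D}. Large potentials, and the $\ell^p$-boundedness of $W_\pm$ even for a small point potential, are posed as problems in \cite[Section 8]{MR}. The Euclidean arguments do not carry over: the level sets of the symbol change shape with the energy, their curvature can vanish, and there are thresholds inside the spectrum.

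In this paper we prove \eqref{transfer} on $\Z^d$ directly, without any estimate for $W_\pm$.

\subsection{Main results}
\begin{definition}
An edge $E\in\{0,E_*\}$ is a \emph{regular point} of $H$ if $H\phi=E\phi$ has no nonzero solution with $\phi(x)\to0$ as $|x|\to\infty$.
\end{definition}

\begin{theorem}\label{main}
Let $d>2m$ and $\beta>2d+2$. Suppose that $H$ has no eigenvalues in $(0,E_*)$ and that $0$ and $E_*$ are regular points of $H$. Let $1<p\le2\le q<\infty$. Then there is a constant $C$ such that
\begin{equation}\label{maineq}
\|f(H_0)\|_{p\to q}\le\|f(H)P_{ac}\|_{p\to q}\le C\|f(H_0)\|_{p\to q}
\end{equation}
for every bounded Borel function $f$ on $[0,E_*]$.
\end{theorem}

The theorem covers $-\Delta+V$ for all $d\ge3$ and $\Delta^2+V$ for all $d\ge5$. It requires no smoothness of $f$ and no knowledge of the free norm. Here are some consequences.

\begin{corollary}\label{cor}
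Under the assumptions of Theorem \ref{main}, let $1<p\le2$, $\frac1p+\frac1{p'}=1$ and $\vartheta=\frac1p-\frac1{p'}$.
\begin{itemize}
\item[(i)] If $m=1$, then $\|e^{-itH}P_{ac}\|_{p\to p'}\lesssim\jb t^{-d\vartheta/3}$.
\item[(ii)] If $m=2$, then $\|e^{-it\sqrt H}P_{ac}\|_{p\to p'}\lesssim\jb t^{-d\vartheta/3}$.
\item[(iii)] If $m=1$, then $\|e^{-it\sqrt{H+1}}P_{ac}\|_{p\to p'}$ is $O(\jb t^{-7\vartheta/6})$ for $d=3$, and $O\big((\jb t^{-3/2}\log(2+|t|))^{\vartheta}\big)$ for $d=4$.
\item[(iv)] If $m=1$ and $d\ge5$, then $\big\|\frac{\sin(t\sqrt H)}{\sqrt H}P_{ac}\big\|_{1\to\infty}\lesssim_\eps\jb t^{-(2d+1)/6+\eps}$ for all $\eps>0$.
\item[(v)] For $2\le q<\infty$, uniformly in $z\notin[0,E_*]$ and in Borel sets $J\subset[0,E_*]$,
$$\|(H-z)^{-1}P_{ac}\|_{p\to q}\approx\|(H_0-z)^{-1}\|_{p\to q},\qquad\|1_J(H)\|_{p\to q}\approx\|1_J(H_0)\|_{p\to q}.$$
\end{itemize}
\end{corollary}

\begin{remark}
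(1) Nothing is assumed at the interior thresholds beyond the absence of eigenvalues. For $m=1$ and finitely supported $V$ there are no eigenvalues in $(0,4d)$ \cite{IM,NT}, so only the two edge conditions remain. The spectral assumptions are used only to invert $I+VR_0$ in Lemma \ref{Tlemma}, and they can be dropped when $\|V\|_{\ell^1}$ is small.

(2) We make no claim about \eqref{transfer} for $p=1$, for $q=\infty$, for exponents on the same side of $2$, or for $d\le2m$. In particular the endpoint estimate of \cite{MR} is recovered only up to a factor $\jb t^\eps$. The condition on $\beta$ is surely not optimal.
\end{remark}

\subsection{The outline of the proof}
Put $A=-\Delta$ and $g(\lambda)=f(\lambda^m)$. Stone's formula expresses the matrix elements of $f(H)P_{ac}-f(H_0)$ through integrals
$$\int g(\lambda)\,\tau(\lambda)\,\rho(\lambda)\,\rho'(\lambda)\,d\lambda.$$
Here $\rho$ and $\rho'$ are spectral densities built from the two test sequences, and $\tau$ is an entry of the $T$-matrix. The only information on $g$ is the norm of $g(A)$. So the task is to write $\tau\rho\rho'$ as a convergent sum of free spectral densities.

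We split each factor according to the scale $S^{-1}$ on which it oscillates, as in Bony's paraproduct \cite{Bo}. The fastest factor is kept as a test sequence, and the slower ones are combined into a function $a$. It remains to bound the kernel of $(ga)(A)$ in $\ell^q$, far from the origin.

For this we cut frequency space into beams on which the direction of the group velocity is constant up to $S^{-1/2}$. This is a version of the second dyadic decomposition of Fefferman \cite{Fe} and Seeger, Sogge and Stein \cite{SSS}. Vector fields tangent to the level sets annihilate $g$, however rough it is. Used in the manner of Klainerman \cite{Kl}, they show that different beams occupy essentially disjoint cones in $\Z^d$. The beams therefore add up in $\ell^q$, and for $p<2<q$ this gains a power of $S$.

\subsection{Organization of the paper}
Section \ref{s2} treats the resolvent and reduces the problem to three energy ranges. Section \ref{s3} contains the angular decomposition. The three ranges are estimated in Sections \ref{s4} and \ref{s5}. Theorem \ref{main} is proved in Section \ref{s6} and Corollary \ref{cor} in Section \ref{s7}. Appendix \ref{app} proves the oscillatory integral bounds.

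\section{Preliminaries}\label{s2}

\subsection{Notation and a decomposition of the torus}
Let $\hat F(\xi)=\sum_xF(x)e^{-ix\cdot\xi}$, and give $\T^d$ its normalized measure. Put $\|\hat F\|_{(p)}=\|F\|_{\ell^p}$ and $(F,G)=\sum_xF(x)G(x)$. The unit mass at $x$ is $e_x$. The symbol of $A$, its critical points and its critical values are
$$h(\xi)=\sum_{j=1}^d(2-2\cos\xi_j),\qquad\cC=\{0,\pi\}^d,\qquad\Theta=\{0,4,\dots,4d\}.$$
For $\phi\in L^1(\T^d)$ we define the density $[\phi]\in L^1(\R)$ by
$$\int k(\lambda)[\phi](\lambda)\,d\lambda=\int k(h(\xi))\phi(\xi)\,d\xi\qquad\text{for all bounded Borel }k.$$

Until Section \ref{s6} we fix $1<p<2<q<\infty$ and set
$$r=q',\qquad\theta=\tfrac1p-\tfrac12,\qquad\theta'=\tfrac1r-\tfrac12,\qquad N=\lfloor d/2\rfloor+1 .$$
Thus $0<\theta,\theta'<\frac12$. When a statement is made for other values of $p$, the symbol $\theta$ still means $\frac1p-\frac12$. The letter $\eps$ denotes an arbitrarily small positive number, which may change from line to line.

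Extend $g$ by zero outside $[0,4d]$ and normalize $f$ so that $\|g(A)\|_{p\to q}\le1$. Then
\begin{equation}\label{basic}
\Big|\int g\,[\phi_1\phi_2]\,d\lambda\Big|\le\|\phi_1\|_{(p)}\|\phi_2\|_{(r)} .
\end{equation}
This is symmetric in $p$ and $r$, so every estimate below remains true when $(p,\theta)$ and $(r,\theta')$ are exchanged.

Since $|\nabla h|\approx\dist(\cdot,\cC)$, there is a Whitney cover of $\T^d\setminus\cC$ by cubes $Q$ with the following properties. Each cube has a scale $\delta=\delta_Q\in\{1,\frac12,\frac14,\dots\}$, and boundedly many cubes have a given scale. The side of $Q$ and the distance from $2Q$ to $\cC$ are comparable to $\delta$. For some $j=j(Q)$ we have $|\partial_jh|\approx\delta$ on $2Q$.

A function $\chi$ supported in $Q$ is \emph{adapted} to $Q$ if $|\partial^\alpha\chi|\lesssim_\alpha\delta^{-|\alpha|}$ for all $\alpha$. Fix adapted functions $\chi_Q\ge0$ with $\sum\chi_Q=1$ off $\cC$. Fix also $\tilde\chi_Q$, adapted to $2Q$ and equal to $1$ on $Q$. We call $Q$ \emph{small} if $|\cos\xi_l|\ge\frac12$ on $Q$ for all $l$. All but finitely many cubes are small.

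Let $\lambda_Q$ be the value of $h$ at a critical point nearest to $Q$. On $2Q$ we have $|h-\lambda_Q|\lesssim\delta^2$ and $|\partial^\alpha h|\lesssim\delta^{2-|\alpha|}$ for $\alpha\ne0$. Taking $h$ in place of $\xi_j$ as a coordinate gives
\begin{equation}\label{push}
\|[1_Q]\|_\infty\lesssim\delta^{d-2},\qquad\partial_\lambda[\phi]=[\partial_j(\phi/\partial_jh)]\quad\text{for }\phi\in C_c^\infty(Q).
\end{equation}
H\"older's inequality with the weight $\jb{\delta x}^{N}$ and Plancherel's theorem give
\begin{equation}\label{bern}
\|\phi\|_{(p)}\lesssim\delta^{-d\theta}\sum_{|\alpha|\le N}\delta^{|\alpha|}\|\partial^\alpha\phi\|_{L^2}.
\end{equation}
An adapted function satisfies $\|\chi\|_{(p)}\lesssim\delta^{d/p'}$ for all $1\le p\le\infty$.

For functions of $\lambda$ and $S\ge1$ we use the norms
$$\|a\|_{S,2}=\sum_{n\le N}S^{-n}\|a^{(n)}\|_{L^2},\qquad\|a\|_{S,\infty}=\sum_{n\le N}S^{-n}\|a^{(n)}\|_{L^\infty}.$$
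A \emph{$\delta$-bump of height $B$} is a function $b$ with $\|b\|_{\delta^{-2},\infty}\lesssim B$ that is supported in
$$J_\delta=\{\lambda:\ \dist(\lambda,\Theta)\le C\delta^2,\ \ c\delta^2\le\lambda\le4d-c\delta^2\},$$
where $c,C>0$ are fixed. A bump may contain an interior threshold in its support, but not an edge.

\begin{lemma}\label{bump}
A $\delta$-bump $b$ of height $B$ can be written as $b=\sum_{\delta_Q\approx\delta}[\chi_Q\phi_Q]$ with $\|\phi_Q\|_{(p)}\lesssim B\delta^{2-d/p}$. Moreover
$$\Big|\int gb\,d\lambda\Big|\lesssim B\delta^{2-d(\theta+\theta')}.$$
\end{lemma}

\begin{proof}
For $\lambda\in J_\delta$ the level set $\{h=\lambda\}$ contains a point at distance $\approx\delta$ from $\cC$. For small $\delta$ this follows from the Morse lemma, because the critical points at interior thresholds are saddles. For the other $\delta$ it follows by compactness.

Let $\Phi$ be the sum of the $\chi_Q$ with $K^{-1}\delta\le\delta_Q\le K\delta$, where $K$ is large. Then $[\Phi]\gtrsim\delta^{d-2}$ on $J_\delta$, and $|\partial^n[\Phi]|\lesssim\delta^{d-2-2n}$ by \eqref{push}. Take $\phi_Q=\tilde\chi_Q\cdot(b/[\Phi])\circ h$. The two bounds follow from \eqref{bern} and \eqref{basic}.
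\end{proof}

\subsection{Limiting absorption principle}
Let $R_0(z)=(H_0-z)^{-1}$. For finitely supported $F$ and $0<\lambda<4d$, put
$$\cR_Q^\pm F(\lambda)=\int\frac{\chi_Q\hat F}{h^m-\lambda^m\mp i0}\,d\xi .$$
Set $m_Q=m$ if $\lambda_Q=0$, and $m_Q=1$ otherwise.

\begin{lemma}\label{res}
For each $Q$ there is a splitting $F=F_Q^++F_Q^-$ into restrictions to two half-spaces such that
$$\cR_Q^\pm F=\pm\frac{2\pi i}{m\lambda^{m-1}}\big[\chi_Q\widehat{F_Q^\pm}\big]+w_Q .$$
The remainder $w_Q$ is linear in $F$ and does not depend on the sign. For $1\le p\le2$ and $n\ge0$,
\begin{equation}\label{wQ}
|\partial_\lambda^nw_Q|\lesssim\delta^{d/p}\big(\delta^2+|\lambda-\lambda_Q|\big)^{-m_Q-n}\|F\|_p .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry suppose that $\partial_1h\approx\delta$ on $Q$. Let $F^+$ and $F^-$ be the restrictions of $F$ to $\{y_1<0\}$ and $\{y_1\ge0\}$. Put $\chi^\lambda=\chi_Q\cdot(h-\lambda)/(h^m-\lambda^m)$ and
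$$I(t,y)=\int\chi^\lambda e^{-it(h-\lambda)-iy\cdot\xi}\,d\xi .$$
Then $\cR_Q^\pm e_y=\pm i\int_{\pm t>0}I\,dt$, and $\int_\R I\,dt=\frac{2\pi}{m\lambda^{m-1}}[\chi_Q\hat e_y](\lambda)$. So the formula holds with
$$w_Q=i\sum_yF^-(y)\int_{t>0}I\,dt-i\sum_yF^+(y)\int_{t<0}I\,dt .$$

In both integrals $ty_1\ge0$, and hence $|t\nabla h+y|\gtrsim\delta|t|+|y|$ on $Q$. If $|\lambda-\lambda_Q|\le C\delta^2$, then $\partial_\lambda^n\chi^\lambda$ is $\delta^{2-2m_Q-2n}$ times an adapted function. Integration by parts gives, for every $K$,
$$|\partial_\lambda^nI|\lesssim\delta^{d+2-2m_Q-2n}(1+\delta^2|t|+\delta|y|)^{-K}.$$
Integrating in $t$ and using H\"older's inequality in $y$ proves \eqref{wQ} in this range.

If $|\lambda-\lambda_Q|>C\delta^2$ with $C$ large, then $w_Q=\int\chi_Q\hat F(h^m-\lambda^m)^{-1}d\xi$. The $n$-th derivative in $\lambda$ of $\chi_Q(h^m-\lambda^m)^{-1}$ is $|\lambda-\lambda_Q|^{-m_Q-n}$ times an adapted function. This gives \eqref{wQ} again.
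\end{proof}

By Lemma \ref{res} with $p=1$ and \eqref{push},
\begin{equation}\label{green}
|\partial_\lambda^n\cR_Q^\pm e_x|\lesssim\jb x^n\delta^d\big(\delta^2+|\lambda-\lambda_Q|\big)^{-m_Q-n}.
\end{equation}
The function $z\mapsto\int\chi_Q\hat e_x(h^m-z)^{-1}d\xi$ is the Cauchy transform of a smooth compactly supported function. By \eqref{green} and the maximum principle it is $O(\delta^{d-2m})$, uniformly in $x$ and $z$.

Since $d>2m$ we can sum over $Q$. So the kernel of $R_0(z)$ is uniformly bounded, and each entry extends continuously to the closed upper and lower half-planes. We write
$$R_0^\pm=R_0(\lambda^m\pm i0),\qquad\cR^\pm F(\lambda)=(R_0^\pm F)(0)=\sum_Q\cR_Q^\pm F(\lambda).$$

\subsection{The $T$-matrix near the thresholds}
Fix a non-integer $\kappa$ with
\begin{equation}\label{kappa}
\max\Big\{\tfrac{d-1}2\theta,\ \tfrac{d-1}2\theta',\ \tfrac{d-2}2(\theta+\theta')\Big\}<\kappa<\tfrac{d-2}2 .
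\end{equation}
This is possible because $d\ge3$. Put
$$\mu_n(\lambda)=\min(\lambda,4d-\lambda)^{-n}+\dist(\lambda,\{4,\dots,4d-4\})^{\kappa-n}.$$
Choose $s>N$ with $2s+d<\beta$. Let $\ell^1_s$ be the space with norm $\sum\jb x^s|\psi(x)|$.

\begin{lemma}\label{Tlemma}
The operator $I+VR_0^\pm$ is invertible on $\ell^1_s$ for $0\le\lambda\le4d$. The entries of $T^\pm=(I+VR_0^\pm)^{-1}V$ are $C^{\lfloor\kappa\rfloor}$ on $(0,4d)$ and $C^N$ off $\Theta$. They satisfy
\begin{equation}\label{Test}
|\partial_\lambda^nT^\pm_{xy}|\le t_{xy}\,\mu_n(\lambda)\quad(n\le N),\qquad\sum_{x,y}\jb x^N\jb y^Nt_{xy}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
The operator $VR_0(z)$ is compact on $\ell^1_s$ and norm continuous on each closed half-plane. So for the first claim it suffices to show injectivity. Suppose that $\psi+VR_0^\pm\psi=0$ and put $\phi=R_0^\pm\psi$. Then $\psi=-V\phi$ and $H\phi=\lambda^m\phi$.

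If $\lambda\in\{0,4d\}$, then $(h^m-\lambda^m)^{-1}$ is integrable. Hence $\phi(x)\to0$ at infinity, and $\phi=0$ by regularity.

For $0<\lambda<4d$ we argue as in \cite{NT}. Since $\sum\phi\bar\psi=-\sum V|\phi|^2$ is real, $[\chi_Q|\hat\psi|^2](\lambda)=0$ for all $Q$. So the $C^1$ function $\hat\psi$ vanishes on $\{h=\lambda\}\setminus\cC$, and by continuity on all of $\{h=\lambda\}$. We claim that $|\hat\psi/(h-\lambda)|\lesssim\delta^{-1}$ on $Q$, with a constant independent of $Q$.

Where $|h-\lambda|\le c\delta^2$, move in the direction $j(Q)$ until the level set is reached, and use the mean value theorem. Now suppose $|h-\lambda|>c\delta^2$. If $\lambda_Q=\lambda$, then $|\hat\psi|\lesssim\delta$. If $\lambda_Q\ne\lambda$, then $|h-\lambda|$ is bounded below independently of $Q$. This proves the claim. Since $\sum_Q\delta^{d-2}<\infty$, we get $\hat\phi=\hat\psi/(h^m-\lambda^m)\in L^2$. As there are no embedded eigenvalues, $\phi=0$.

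Summing \eqref{green} over $Q$ shows that the $n$-th derivative of $R_0^\pm(x,y)$ is $O(\jb{x-y}^n\mu_n)$. For $n<\kappa$ the differentiated series converges locally uniformly on $(0,4d)$. Since $s>N$, the function $VR_0^\pm$ has the stated smoothness in the operator norm of $\ell^1_s$, with derivatives $O(\mu_n)$. The same holds for $(I+VR_0^\pm)^{-1}$, because $\mu_n\mu_l\lesssim\mu_{n+l}$. Finally, $T^\pm=V-VR_0^\pm T^\pm$ gives \eqref{Test} with
$$t_{xy}=C|V(x)|1_{x=y}+C\jb x^s|V(x)|\jb y^s|V(y)| .\qedhere$$
\end{proof}

By the resolvent identity, the entries of $(H-z)^{-1}$ have continuous boundary values $R_0^\pm-R_0^\pm T^\pm R_0^\pm$ on $[0,E_*]$. The spectrum outside this interval is discrete. Hence $P_{ac}=1_{[0,E_*]}(H)$.

Take a smooth partition $\eta_1+\eta_2+\eta_3=1$ on $[0,4d]$ with $\eta_2\in C_c^\infty(0,4d)$. Let $\eta_1$ and $\eta_3$ be supported so close to $0$ and $4d$ that only small cubes occur at these energies. Write $F^y=F(\cdot+y)$. Stone's formula gives
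\begin{equation}\label{stone}
f(H)P_{ac}=f(H_0)-\frac m{2\pi i}(\cK_1+\cK_2+\cK_3),
\end{equation}
where, for finitely supported $F$ and $G$,
\begin{equation}\label{Kj}
(\cK_jF,G)=\sum_{x,y}\int g\,\eta_j\lambda^{m-1}\big(T^+_{xy}\,\cR^+F^y\,\cR^+G^x-T^-_{xy}\,\cR^-F^y\,\cR^-G^x\big)\,d\lambda .
\end{equation}

\section{Profiles and the angular decomposition}\label{s3}

\subsection{Profiles}
A \emph{$p$-profile of norm at most $B$} is a function
$$\rho=\sum_Q[\chi_Q\hat F_Q],\qquad\sup_Q\|F_Q\|_p\le B,$$
taken together with this representation. From now on $S$ ranges over $1,4,16,\dots$, and $L=S\delta^2$. For $L\ge1$ put
$$X_{Q,S}=\{|y|\le S\delta\}\ \text{ if }L=1,\qquad X_{Q,S}=\{S\delta/4<|y|\le S\delta\}\ \text{ if }L>1 .$$
A wave with frequency in $Q$ has speed about $\delta$, so it needs a time of order $S$ to reach $X_{Q,S}$. Define
$$\rho_S=\sum_{Q:\ S\delta_Q^2\ge1}\big[\chi_Q\,\widehat{1_{X_{Q,S}}F_Q}\big],$$
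and let $\rho_{<S}$ and $\rho_{\ge S}$ be the corresponding partial sums. Set
$$\Gamma(\theta)=\begin{cases}(d-1)\theta,&0\le\theta\le\frac14,\\[2pt] \frac{d-1}4+\frac{d+1}3\big(\theta-\frac14\big),&\frac14\le\theta\le\frac12 .\end{cases}$$
The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{size}
Let $\chi$ be adapted to $Q$, let $F$ be supported in $X_{Q,S}$, and put $\rho=[\chi\hat F]$. For $1\le p\le2$ and $n\ge0$:
\begin{itemize}
\item[(i)] $\|\rho^{(n)}\|_2\lesssim S^n\delta^{\frac{d-2}2+d\theta}L^{-(d-1)\theta}\|F\|_p$ if $Q$ is small;
\item[(ii)] $\|\rho^{(n)}\|_2\lesssim S^{n-\Gamma(\theta)+\eps}\|F\|_p$;
\item[(iii)] $\|\rho^{(n)}\|_\infty\lesssim S^{n-\frac12+\eps}\|F\|_1$.
\end{itemize}
\end{lemma}

Only $O(\log 2S)$ cubes occur in $\rho_S$. We also have $\|a\|_\infty^2\le\|a\|_2\|a'\|_2$ and $\Gamma(\theta)>\theta$. Hence a $p$-profile of norm at most $1$ satisfies
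\begin{equation}\label{prof}
\|\rho_S\|_{S,2}\lesssim S^{-\Gamma(\theta)+\eps},\qquad\|\rho_{<S}\|_{S,\infty}\lesssim S^{\frac12-\theta}.
\end{equation}
In particular, $\rho=\sum_S\rho_S$ with absolute convergence in $L^2$.

\subsection{The angular decomposition}
The following lemma is the heart of the proof. Put
$$\gamma=\tfrac{d+1}2\,\theta-\tfrac{d-1}4\,\theta' .$$

\begin{lemma}\label{key}
Let $\|G\|_r\le1$. If $L>1$, suppose also that $G(x)=0$ for $|x|\le S\delta/4$. Put $\mathcal I=\big|\int ga\,[\chi_Q\hat G]\,d\lambda\big|$.
\begin{itemize}
\item[(i)] We have
$$\mathcal I\lesssim\delta^{\frac{d-2}2-d\theta}\,\|a\|_{S,2}\cdot\begin{cases}L^{1/2},&L\le1,\\ L^{\gamma+\eps},&L\ge1.\end{cases}$$
\item[(ii)] If $\|a\|_{S,\infty}\le S^{-1/2}$ and $\|a\|_{S,2}\le S^{-(d+3)/8}$, then $\mathcal I\lesssim\delta^{d/p'}S^{-\frac12+\theta'+\eps}$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $L\le1$. By \eqref{basic}, \eqref{bern} and \eqref{push},
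$$\mathcal I\le\|\chi_Qa(h)\|_{(p)}\lesssim\delta^{\frac{d-2}2-d\theta}\sum_{n\le N}\delta^{2n}\|a^{(n)}\|_{L^2(h(Q))}.$$
The interval $h(Q)$ has length $O(\delta^2)$. So the sum is $O(\delta\|a\|_{S,\infty})$, which gives (ii). It is also $O(L^{1/2}\|a\|_{S,2})$: use $\|a\|_\infty\lesssim S^{1/2}\|a\|_{S,2}$ for $n=0$, and $L^n\le L^{1/2}$ for $n\ge1$. This gives (i).

From now on $L>1$ and $\sigma=L^{-1/2}$. We may assume that $j(Q)=1$.

\smallskip
\emph{Step 1. Beams.} Let $\omega=(\omega_2,\dots,\omega_d)$ with $\omega_j=\partial_jh/\partial_1h$. On $Q$ we have $|\partial^\alpha\omega|\lesssim\delta^{-|\alpha|}$. For $\nu\in\sigma\Z^{d-1}$ with $|\nu|\lesssim1$, put
$$B_\nu=\{\xi\in Q:\ |\omega(\xi)-\nu|\le C\sigma\}.$$
These sets have bounded overlap. We write $\phi\in\cS_\nu$ if $\phi$ is supported in $B_\nu$ and $|\partial^\alpha\phi|\lesssim_\alpha(\sigma\delta)^{-|\alpha|}$. A partition of unity in $\omega$ gives $\chi_Q=\sum_\nu\chi_\nu$ with $\chi_\nu\in\cS_\nu$. We claim that
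\begin{equation}\label{cap}
\|[1_{B_\nu}]\|_\infty\lesssim\delta^{d-2}L^{-\frac{d-1}4+\eps}.
\end{equation}

The left side is at most $C\delta^{-1}$ times the measure of the projection of $B_\nu$ to the variables $(\xi_2,\dots,\xi_d)$. Suppose that $\nu_2$ has the largest modulus among the entries of $\nu$. On $B_\nu$ we then have
$$|\sin\xi_j-c_j\sin\xi_2|\lesssim\sigma\delta\qquad(j\ge3),$$
with constants $|c_j|\le1$. If $Q$ is small, the projection has measure $O(\delta(\sigma\delta)^{d-2})$. This suffices, as $d-2\ge\frac{d-1}2$. Otherwise $\delta\approx1$, and for fixed $\xi_2$ each $\xi_j$ lies in a set of measure $O(\sigma/(\sqrt\sigma+|\cos\xi_2|))$. Since
$$\int\Big(\frac\sigma{\sqrt\sigma+|\cos\xi_2|}\Big)^{d-2}d\xi_2\lesssim\sigma^{\frac{d-1}2}\log\frac2\sigma\qquad(d\ge3),$$
the bound \eqref{cap} follows.

\smallskip
\emph{Step 2. Two identities.} For a bounded Borel function $k$ put
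$$U_k[\phi](x)=\int e^{ix\cdot\xi}\,k(h(\xi))\,\phi(\xi)\,d\xi .$$
The vector field $\partial_j-\omega_j\partial_1$ annihilates $k(h)$. Integration by parts therefore gives
$$(x_j-\nu_jx_1)U_k[\phi]=iU_k[\partial_j\phi-\partial_1(\omega_j\phi)]+x_1U_k[(\omega_j-\nu_j)\phi].$$
No derivative of $k$ appears, so the identity passes from smooth to bounded $k$ by approximation. Introduce the coordinates
$$z_1=\delta x_1/L,\qquad z_j=\sigma\delta(x_j-\nu_jx_1)\quad(j\ge2).$$
For $\phi\in\cS_\nu$ we obtain
\begin{align}
z_jU_k[\phi]&=U_k[\phi_1]+z_1U_k[\phi_2]\qquad(j\ge2),\label{id1}\\
z_1U_a[\phi]&=U_a[\phi_3]+S^{-1}U_{a'}[\phi_4],\label{id2}
\end{align}
where $\phi_1,\dots,\phi_4\in\cS_\nu$ do not depend on $k$ or $a$. The second identity comes from one integration by parts in $\xi_1$.

\smallskip
\emph{Step 3. The beams add up in $\ell^q$.} Let $|x|>S\delta/4=L/(4\delta)$ and write $x=(x_1,x')$. Then $\jb{z_1}\lesssim\delta|x|/L$, so
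$$1+\frac{|z'|}{\jb{z_1}}\gtrsim W_\nu(x):=1+\frac{|x'-\nu x_1|}{\sigma|x|}.$$
Applying \eqref{id1} up to $d$ times gives
$$W_\nu(x)^d\,|U_k[\chi_\nu](x)|\lesssim\sum_l|U_k[\phi_{\nu,l}](x)|,$$
with boundedly many $\phi_{\nu,l}\in\cS_\nu$.

Moreover $\sum_\nu W_\nu(x)^{-d}\lesssim1$. Indeed, if $|x_1|\ge c|x|$, then $W_\nu\gtrsim1+|\nu-x'/x_1|/\sigma$. Otherwise $W_\nu\gtrsim\sigma^{-1}$ for each of the $O(\sigma^{1-d})$ values of $\nu$. Hence $|U_k[\chi_Q](x)|\lesssim\sup_{\nu,l}|U_k[\phi_{\nu,l}](x)|$. Since $\mathcal I=|\sum_xG(x)U_{ga}[\chi_Q](-x)|$, we conclude that
\begin{equation}\label{add}
\mathcal I\lesssim\Big(\sum_{\nu,l}\|U_{ga}[\phi_{\nu,l}]\|_q^q\Big)^{1/q}.
\end{equation}

\smallskip
\emph{Step 4. One beam.} Put $D_\nu=\sum_{n\le N}S^{-n}\|a^{(n)}(h)\|_{L^2(B_\nu)}$. By \eqref{id1}, \eqref{id2} and Plancherel's theorem, $\|\jb z^NU_a[\phi]\|_2\lesssim D_\nu$ for $\phi\in\cS_\nu$. Since $2N>d$, we have $\sum_x\jb z^{-2N}\lesssim\delta^{-d}L^{(d+1)/2}$. H\"older's inequality gives
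\begin{equation}\label{one}
\|U_a[\phi]\|_p\lesssim\big(\delta^{-d}L^{\frac{d+1}2}\big)^{\theta}D_\nu,\qquad1\le p\le2 .
\end{equation}
By bounded overlap, \eqref{push} and \eqref{cap},
\begin{equation}\label{Dnu}
\Big(\sum_\nu D_\nu^2\Big)^{1/2}\lesssim\delta^{\frac{d-2}2}\|a\|_{S,2},\qquad\sup_\nu D_\nu\lesssim\delta^{\frac{d-2}2}L^{-\frac{d-1}8+\eps}\|a\|_{S,2}.
\end{equation}

\smallskip
\emph{Step 5. Conclusion.} For (i), note that $U_{ga}[\phi]=g(A)U_a[\phi]$. Hence $\|U_{ga}[\phi]\|_q\le\|U_a[\phi]\|_p$. Since $1-2/q=2\theta'$, the bounds \eqref{Dnu} give
$$\Big(\sum_\nu D_\nu^q\Big)^{1/q}\lesssim\delta^{\frac{d-2}2}L^{-\frac{d-1}4\theta'+\eps}\|a\|_{S,2}.$$
Together with \eqref{add} and \eqref{one}, this proves (i).

For (ii) we factor in the other order:
$$U_{ga}[\phi]=U_a[\phi]*U_g[\tilde\chi_Q],\qquad\|U_g[\tilde\chi_Q]\|_q\le\|\tilde\chi_Q\|_{(p)}\lesssim\delta^{d/p'}.$$
Consider the linear map $u\mapsto(U_a[\phi_{\nu,l}]*u)_{\nu,l}$. By Plancherel's theorem, its norm from $\ell^2$ to $\ell^2(\ell^2)$ is $O(\|a\|_\infty)=O(S^{-1/2})$. By \eqref{one} with $p=1$ and \eqref{Dnu}, its norm from $\ell^\infty$ to $\ell^\infty(\ell^\infty)$ is
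$$O\big(\delta^{-1}L^{\frac{d+3}8+\eps}\|a\|_{S,2}\big)=O(S^\eps).$$
So its norm from $\ell^q$ to $\ell^q(\ell^q)$ is $O(S^{-1/2+\theta'+\eps})$. Now (ii) follows from \eqref{add}.
\end{proof}

We sum Lemma \ref{key} over $Q$. In (i) with $L\ge1$, the total exponent of $\delta$ is at least
$$\tfrac{d-2}2-d\theta+2\gamma=\tfrac{d-2}2+\theta-\tfrac{d-1}2\theta'>0 .$$
For $L\le1$ it equals $d/p'>0$, and the two bounds agree at $L=1$. Hence every $r$-profile $\rho'$ of norm at most $1$ satisfies
\begin{equation}\label{sum1}
\Big|\int ga\,\rho'_{\ge S}\,d\lambda\Big|\lesssim S^{\gamma+\eps}\|a\|_{S,2}.
\end{equation}
Likewise, (ii) gives
\begin{equation}\label{sum2}
\Big|\int ga\,\rho'_{\ge S}\,d\lambda\Big|\lesssim S^{-\frac12+\theta'+\eps}\max\big\{S^{\frac12}\|a\|_{S,\infty},\ S^{\frac{d+3}8}\|a\|_{S,2}\big\}.
\end{equation}

\begin{proposition}\label{lowhigh}
Let $\rho$ be a $p$-profile and $\rho'$ an $r$-profile, both of norm at most $1$. Let $\|b\|_{S,\infty}\le1$. Then, for some $c=c(d,p,q)>0$,
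$$\Big|\int gb\,\rho_S\,\rho'_{\ge S}\,d\lambda\Big|\lesssim S^{-c}.$$
\end{proposition}

\begin{proof}
By \eqref{sum1} and \eqref{prof}, the claim holds whenever $\gamma<\Gamma(\theta)$. Put $v=\theta-\frac14$, so that $v<\frac14$.

\emph{Case $v\le0$.} Here $\gamma<\frac{d+1}2\theta\le(d-1)\theta=\Gamma(\theta)$.

\emph{Case $v>0$ and $\theta'\ge2v$.} Here $\gamma\le\frac{d+1}8+v<\frac{d-1}4+\frac{d+1}3v=\Gamma(\theta)$.

\emph{Case $\theta'<2v$.} Split $F_Q=F_{Q,0}+F_{Q,1}$, where $F_{Q,0}$ is the part on which $|F_Q|^p>S^{-2}$. Then
$$\|F_{Q,0}\|_1\le S^{1-2\theta},\qquad\|F_{Q,1}\|_{4/3}\le S^{-2v}.$$
For the first part we use \eqref{sum2} with Lemma \ref{size}(iii) and with Lemma \ref{size}(ii) for $p=1$. Since $\Gamma(\frac12)=\frac{2d-1}6>\frac{d+3}8$, its contribution is
$$O\big(S^{-\frac12+\theta'+1-2\theta+\eps}\big)=O\big(S^{\theta'-2v+\eps}\big).$$
For the second part we use \eqref{sum1} with Lemma \ref{size}(ii) for $p=\frac43$. Up to $\eps$, the exponent of $S$ is
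$$\gamma-\tfrac{d-1}4-2v=\tfrac{d-3}2\big(v-\tfrac14\big)-\tfrac{d-1}4\theta'<0 .\qedhere$$
\end{proof}

The same estimates hold with $\rho'_{\ge4S}$ in place of $\rho'_{\ge S}$. Indeed, $\rho'_{\ge4S}=\tilde\rho_{\ge S}$ for a profile $\tilde\rho$ obtained by restricting the sequences that define $\rho'$.

\section{The intermediate energy part $\cK_2$}\label{s4}

\begin{theorem}\label{mid}
Under the assumptions of Theorem \ref{main}, $\|\cK_2\|_{p\to q}\lesssim\|f(H_0)\|_{p\to q}$ for $1<p<2<q<\infty$.
\end{theorem}

We first put the factors in \eqref{Kj} into a standard form.

\begin{lemma}\label{standard}
Let $\eta\in C_c^\infty(0,4d)$.
\begin{itemize}
\item[(i)] The function $\eta\,\cR^\pm F$ is a $p$-profile of norm $O(\|F\|_p)$.
\item[(ii)] We have $\eta T^\pm_{xy}=t_{xy}\sum_S\tau_S$, where $\tau_S$ is an $S^{-1/2}$-bump of height $S^{-\kappa}$.
\end{itemize}
\end{lemma}

\begin{proof}
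(i) Let $\|F\|_p=1$ and apply Lemma \ref{res}. The symbol $(\eta\lambda^{1-m})\circ h$ is smooth, so it defines a bounded operator on $\ell^p$. Hence the main terms form a $p$-profile.

If $\lambda_Q$ is an edge, then $\eta w_Q$ is a $1$-bump of height $\delta_Q^{d/p}$. If $\lambda_Q$ is an interior threshold, decompose $\eta w_Q$ dyadically in $|\lambda-\lambda_Q|$ down to the scale $\delta_Q^2$. By \eqref{wQ} this gives, for each dyadic $\delta\ge\delta_Q$, a $\delta$-bump of height $\delta_Q^{d/p}\delta^{-2}$. Summing over $Q$ for fixed $\delta$, we write $\eta\sum_Qw_Q$ as a sum of $\delta$-bumps of height $\delta^{d/p-2}$, one for each $\delta$. By Lemma \ref{bump} this sum is a $p$-profile of norm $O(1)$.

(ii) Near each interior threshold $\lambda_0$, subtract the Taylor polynomial of degree $\lfloor\kappa\rfloor$ times a cutoff. By \eqref{Test}, the $n$-th derivative of the remainder is $O(t_{xy}|\lambda-\lambda_0|^{\kappa-n})$ for all $n\le N$. Decompose the remainder dyadically in $|\lambda-\lambda_0|$, and put everything else into $\tau_1$.
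\end{proof}

\begin{proof}[Proof of Theorem \ref{mid}]
Translations preserve $\ell^p$ norms, and $\sum t_{xy}<\infty$. By \eqref{Kj} and Lemma \ref{standard}, it suffices to show that
$$\Big|\int g\,\tau\rho\rho'\,d\lambda\Big|\lesssim1 .$$
Here $\tau=\sum\tau_S$ is as in Lemma \ref{standard}, $\rho$ is a $p$-profile, $\rho'$ is an $r$-profile, and both have norm at most $1$.

The triple series for $\tau\rho\rho'$ converges absolutely in $L^1$. Ordering the three scales gives
\begin{equation}\label{para}
\tau\rho\rho'=\sum_S\tau_{\le S}\big(\rho_S\rho'_{\ge S}+\rho'_S\rho_{\ge4S}\big)+\sum_S\tau_S\big(\rho_{<S}\rho'_{\ge S}+\rho'_{<S}\rho_{\ge S}\big)+\sum_S\tau_S\rho_{<S}\rho'_{<S}.
\end{equation}

For the first sum, $\|\tau_{\le S}\|_{S,\infty}\lesssim1$. By Proposition \ref{lowhigh} and its symmetric version, each term contributes $O(S^{-c})$.

For the second sum, $\tau_S$ is supported in a set of measure $O(S^{-1})$. So \eqref{prof} gives $\|\tau_S\rho_{<S}\|_{S,2}\lesssim S^{-\kappa-\theta}$. By \eqref{sum1}, the term $\tau_S\rho_{<S}\rho'_{\ge S}$ contributes $O(S^{\gamma-\theta-\kappa+\eps})$. The exponent is negative because $\gamma-\theta<\frac{d-1}2\theta<\kappa$. The other term is symmetric.

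In the third sum, each term is an $S^{-1/2}$-bump of height $S^{1-\kappa-\theta-\theta'}$, by \eqref{prof}. By Lemma \ref{bump} it contributes $O(S^{-\kappa+\frac{d-2}2(\theta+\theta')})$. This exponent is negative by \eqref{kappa}.

So all three series converge geometrically.
\end{proof}

\section{The low and high energy parts $\cK_1$ and $\cK_3$}\label{s5}

\begin{theorem}\label{edge}
Under the assumptions of Theorem \ref{main}, $\|\cK_1\|_{p\to q}+\|\cK_3\|_{p\to q}\lesssim\|f(H_0)\|_{p\to q}$ for $1<p<2<q<\infty$.
\end{theorem}

\begin{proof}
At an edge the remainders $w_Q$ need not form a profile, and we use the cancellation between the two signs in \eqref{Kj}. We treat $\cK_1$ first. Let $\|F\|_p=\|G\|_r=1$. Write $\eta_1=\sum_\delta\zeta_\delta$, where $\zeta_\delta$ is a $\delta$-bump of height $1$ supported where $\lambda\approx\delta^2$.

On the support of $\zeta_\delta$, Lemma \ref{res} gives
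$$\cR^\pm F^y=\lambda^{1-m}\rho^\pm+w,\qquad\cR^\pm G^x=\lambda^{1-m}\rho'^{\pm}+w' .$$
Here $\rho^\pm$ are $p$-profiles and $\rho'^\pm$ are $r$-profiles. They have norm $O(1)$ and involve only small cubes with $\delta_Q\approx\delta$. By \eqref{wQ},
$$|\partial_\lambda^nw|\lesssim\delta^{-2n}B_p,\qquad B_p=\big(1+\delta^{d/p-2m}\big)\log(2/\delta),$$
and $w'$ satisfies the same bound with $B_r$. Since $p,r>1$ and $d>2m$, there is $c>0$ with
\begin{equation}\label{Bp}
B_p\delta^{d/p'}+B_r\delta^{d/r'}\lesssim\delta^c .
\end{equation}
By \eqref{Test}, $\zeta_\delta T^\pm_{xy}$ is a $\delta$-bump of height $t_{xy}$. Expanding \eqref{Kj} produces three kinds of terms.

\smallskip
\emph{(1) Two profiles.} These terms have the form $\int gb\rho\rho'$ with $\|b\|_{\delta^{-2},\infty}\lesssim t_{xy}\delta^{2-2m}$. Write
$$\rho\rho'=\sum_S(\rho_S\rho'_{\ge S}+\rho'_S\rho_{\ge4S}),$$
where only $S\gtrsim\delta^{-2}$ occurs. By Lemma \ref{size}(i) and Lemma \ref{key}(i),
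$$\Big|\int gb\,\rho_S\rho'_{\ge S}\,d\lambda\Big|\lesssim t_{xy}\,\delta^{d-2m}(S\delta^2)^{\gamma-(d-1)\theta+\eps}.$$
The other product is symmetric. Since $\gamma<(d-1)\theta$, the sum over $S$ is $O(t_{xy}\delta^{d-2m})$.

\smallskip
\emph{(2) One profile.} A typical term is $\int g\,\zeta_\delta T^\pm_{xy}w\,[\chi_Q\hat G_Q]\,d\lambda$. By \eqref{basic}, \eqref{bern} and \eqref{Bp}, it is bounded by
$$\big\|\chi_Q\cdot(\zeta_\delta T^\pm_{xy}w)\circ h\big\|_{(p)}\|G_Q\|_r\lesssim t_{xy}B_p\delta^{d/p'}\lesssim t_{xy}\delta^c .$$

\smallskip
\emph{(3) No profile.} Since $w$ and $w'$ do not depend on the sign, the remaining term is
$$\int g\,\zeta_\delta\lambda^{m-1}(T^+-T^-)_{xy}\,ww'\,d\lambda .$$
We have
$$T^+-T^-=-T^+(R_0^+-R_0^-)T^-,\qquad\lambda^{m-1}(R_0^+-R_0^-)(x,y)=\tfrac{2\pi i}m[\hat e_{y-x}].$$
By \eqref{push} and \eqref{Test}, the factor multiplying $g$ is a $\delta$-bump of height $t'_{xy}\delta^{d-2}B_pB_r$, where $\sum t'_{xy}<\infty$. Lemma \ref{bump} and \eqref{Bp} bound the integral by
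$$Ct'_{xy}B_p\delta^{d/p'}B_r\delta^{d/r'}\lesssim t'_{xy}\delta^{2c}.$$

\smallskip
All these bounds are summable in $\delta$, $x$ and $y$, which proves the estimate for $\cK_1$. For $\cK_3$ we decompose where $4d-\lambda\approx\delta^2$. There the powers of $\lambda$ are smooth and $m_Q=1$. So the same argument applies with $m$ replaced by $1$ in the exponents of $\delta$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

\emph{The upper bound.} For $1<p<2<q<\infty$ it follows from \eqref{stone} and Theorems \ref{mid} and \ref{edge}. For $q=2$ and $1<p<2$, apply this case to $|f|^2$:
$$\|f(H)P_{ac}\|_{p\to2}^2=\big\||f|^2(H)P_{ac}\big\|_{p\to p'}\lesssim\big\||f|^2(H_0)\big\|_{p\to p'}=\|f(H_0)\|_{p\to2}^2 .$$
The case $p=2<q$ follows by duality. For $p=q=2$, the norm of $f(H)P_{ac}$ is at most the essential supremum of $|f|$ on $[0,E_*]$, which is the norm of $f(H_0)$.

\emph{The lower bound.} We translate the test sequences to infinity, as is done for $e^{-itH}$ in \cite[Theorem 2.4]{MR}. Let $F$ and $G$ be finitely supported. By \eqref{green}, the functions $\cR^\pm F^z$ and $\cR^\pm G^z$ are bounded uniformly in $z\in\Z^d$.

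They also tend to zero in measure as $|z|\to\infty$. By \eqref{green} it suffices to check this for each $Q$. The main term in Lemma \ref{res} tends to zero in $L^2$ by Lemma \ref{size}(ii). The remainder tends to zero pointwise, since $F\mapsto w_Q(\lambda)$ is bounded on $\ell^2$ and $F^z\to0$ weakly.

Dominated convergence in \eqref{Kj} now gives $(\cK_jF^z,G^z)\to0$. Hence
$$|(f(H_0)F,G)|=\lim_{|z|\to\infty}|(f(H)P_{ac}F^z,G^z)|\le\|f(H)P_{ac}\|_{p\to q}\|F\|_p\|G\|_{q'} .$$
This completes the proof. \qed

\section{Application}\label{s7}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the following free estimates.
\begin{itemize}
\item $\|e^{it\Delta}\|_{1\to\infty}\lesssim\jb t^{-d/3}$, by Stefanov and Kevrekidis \cite{SK}.
\item $\|e^{-it\sqrt{1-\Delta}}\|_{1\to\infty}$ is $O(\jb t^{-7/6})$ for $d=3$ and $O(\jb t^{-3/2}\log(2+|t|))$ for $d=4$, by Cuenin and Ikromov \cite[Theorem 1]{CI}.
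\item $\|\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}\|_{1\to\infty}\lesssim\jb t^{-(2d+1)/6}$ for $d\ge5$, by You and Zhan \cite[Theorem 1.1]{YZ}.
\end{itemize}
Interpolate the first two with the $\ell^2$ bound and apply Theorem \ref{main}. Since $\sqrt{\Delta^2}=-\Delta$, this gives (i)--(iii). For (iv), interpolate the third estimate with the $\ell^2$ bound $|t|$ and apply Theorem \ref{main}. Then use $\|\cdot\|_{1\to\infty}\le\|\cdot\|_{p\to p'}$ with $p$ close to $1$. Part (v) is a special case of \eqref{maineq}.
\end{proof}

\begin{remark}
Let $m=2$ and $d\ge5$, and consider the beam equation $\partial_t^2u+(H+a^2)u=0$, studied on $\Z$ in \cite{HY}. By Theorem \ref{main}, its two solution operators, restricted to the absolutely continuous subspace, have $\ell^p$--$\ell^q$ norms comparable to the free ones. The constants are uniform in both $t$ and $a$.

The free rate itself depends on whether $a=0$, because $\sqrt{h^2+a^2}-|a|$ vanishes to fourth order at the origin when $a\ne0$. On $\Z$ this limits the $\ell^1$--$\ell^\infty$ decay of the cosine propagator to $|t|^{-1/4}$. So the rate $|t|^{-1/3}$ stated in \cite[Section 7]{HY} for $a\ne0$ needs correction. We do not use it.
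\end{remark}

\appendix
\section{Oscillatory integrals: proof of Lemma \ref{size}}\label{app}

By \eqref{push},
$$\partial_\lambda[\chi\hat F]=\delta^{-2}[\chi_1\hat F]+S[\chi_2\hat F_1],$$
where $\chi_1,\chi_2$ are adapted and $F_1(y)=y_jF(y)/(S\delta)$. Since $\delta^{-2}\le S$ and $|F_1|\le|F|$, it suffices to treat $n=0$.

By the Cauchy--Schwarz inequality, $|[\chi\hat F]|^2\le[|\chi|^2]\,[|\hat F|^2]$. Hence
\begin{equation}\label{A2}
\|\rho\|_2\lesssim\delta^{\frac{d-2}2}\|F\|_2 .
\end{equation}

For the other exponents we use the Fourier transform of $\rho$. It equals $\sum_yF(y)I(t,y)$, where now
$$I(t,y)=\int\chi\,e^{-i(th+y\cdot\xi)}\,d\xi .$$
For a small constant $c$ and every $K$,
\begin{equation}\label{short}
|I(t,y)|\lesssim\delta^dL^{-K}\qquad(|t|\le cS,\ y\in X_{Q,S}).
\end{equation}
This is trivial for $L=1$. For $L>1$ it follows by integration by parts, since $|t\nabla h+y|\gtrsim S\delta$ on $Q$.

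For $|t|>cS$ we integrate by parts once in each variable. As $\|\partial_1\cdots\partial_d\chi\|_{L^1}\lesssim1$, we obtain
\begin{equation}\label{prod}
|I(t,y)|\lesssim\prod_{j=1}^d\sup_J\Big|\int_Je^{i(2t\cos\xi-y_j\xi)}\,d\xi\Big|,
\end{equation}
where $J$ runs over the subintervals of the $j$-th side of $Q$.

\subsection{Small cubes}
By van der Corput's lemma \cite[Chapter VIII]{St}, each factor in \eqref{prod} is $O(|t|^{-1/2})$. Together with \eqref{short} this gives
$$\|I(\cdot,y)\|_{L^2}\lesssim S^{-\frac{d-1}2}=\delta^{d-1}L^{-\frac{d-1}2},\qquad\|I(\cdot,y)\|_{L^1}\lesssim S^{1-\frac d2}.$$
The second bound gives (iii). The first is (i) for $p=1$, and interpolation with \eqref{A2} gives (i) for all $p$. The coefficient in (i) equals $\delta^{(d-2)(1/2-\theta)}S^{-(d-1)\theta}$, and $\Gamma(\theta)\le(d-1)\theta$. So (ii) follows as well.

\subsection{The remaining cubes}
There are finitely many of these, so $\delta\approx1$ and $L\approx S$. We need the standard bound
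\begin{equation}\label{airy}
\Big|\int_Je^{i(2t\cos\xi-n\xi)}\,d\xi\Big|\lesssim|t|^{-\frac12}k(t,n),\qquad k(t,n)=1+\big(u+|t|^{-\frac23}\big)^{-\frac14},
\end{equation}
where $u=\big|\,|n/t|-2\big|$, $|t|\gtrsim1$, and $J$ has length at most $2\pi$.

To prove it, let $u_1=\min(u,1)$. Where $|\cos\xi|\le\frac12u_1^{1/2}$, the first derivative of the phase has modulus at least $|t|u/2$. Elsewhere the second derivative has modulus at least $|t|u_1^{1/2}$. Van der Corput's lemma bounds the integral by $C(|t|u)^{-1}+C|t|^{-1/2}u_1^{-1/4}$. The second and third derivative tests also give the bound $C|t|^{-1/3}$. Together these imply \eqref{airy}.

\emph{The exponent $p=1$.} For $\Lambda\gtrsim1$ and $l\ge1$ we have, uniformly in $n$,
$$\int_{\Lambda\le|t|\le2\Lambda}k(t,n)^l\,dt\lesssim\Lambda^{1+\eps}\max\big\{1,\Lambda^{\frac{l-4}6}\big\}.$$
Apply H\"older's inequality to \eqref{prod} with $l=2d$ and with $l=d$. This yields
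$$\int_{\Lambda\le|t|\le2\Lambda}|I|^2\,dt\lesssim\Lambda^{-\frac{2d-1}3+\eps},\qquad\int_{\Lambda\le|t|\le2\Lambda}|I|\,dt\lesssim\Lambda^{-\frac12+\eps}.$$
Summing over dyadic $\Lambda\ge cS$ and using \eqref{short}, we get (ii) for $p=1$, and also (iii).

\emph{The exponent $p=\frac43$.} Suppose that $j(Q)=1$. Let $\psi(\xi_1)$ be a smooth cutoff, equal to $1$ on the first side of $Q$ and supported in an interval on which $\sin\xi_1\ne0$. Let $K_t$ be the kernel of $e^{it\Delta}$ on $\Z^{d-1}$. For $B\in L^2$ supported in $\Lambda\le|t|\le2\Lambda$, put
$$\phi(x_1,x')=\int B(t)\,K_t(x')\int\psi(\xi_1)\,e^{ix_1\xi_1-it(2-2\cos\xi_1)}\,d\xi_1\,dt .$$
Apply Plancherel's theorem in $x_1$, take $2-2\cos\xi_1$ as a new variable, and apply Plancherel's theorem in $t$. This gives
$$\sum_{x_1}|\phi(x_1,x')|^2\lesssim\int|B(t)|^2|K_t(x')|^2\,dt .$$
By the inclusion $\ell^2\subset\ell^4$ in $x_1$ and Minkowski's inequality in $x'$,
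$$\|\phi\|_4\lesssim\|B\|_2\sup_{\Lambda\le|t|\le2\Lambda}\|K_t\|_4 .$$

The kernel $K_t$ is a product of $d-1$ one-dimensional kernels. Each of them satisfies \eqref{airy} and is $O(|n|^{-1})$ for $|n|>4|t|$. So each has $\ell^4$ norm $O(|t|^{-1/4+\eps})$, and $\|K_t\|_4\lesssim|t|^{-(d-1)/4+\eps}$. The Fourier multiplier $\chi$ is bounded on $\ell^4$, and $\chi\psi=\chi$. By duality,
$$\Big\|\sum_yF(y)I(\cdot,y)\Big\|_{L^2(\Lambda\le|t|\le2\Lambda)}\lesssim\Lambda^{-\frac{d-1}4+\eps}\|F\|_{4/3}.$$
Summing over dyadic $\Lambda\ge cS$ and using \eqref{short} proves (ii) for $p=\frac43$.

Finally, Riesz--Thorin interpolation between $p=1$, $p=\frac43$ and \eqref{A2} gives (ii) for all $1\le p\le2$. \qed

\end{document}
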